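\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Stable Solitons of Arbitrary Complexity in Asymptotic Lenia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of Asymptotic Lenia show localized patterns that translate, rotate, oscillate or move chaotically. To our knowledge, none of these classes has been proved to exist in the underlying equation. In this paper, we prove that all four exist, as consequences of a universality theorem for the standard rule, with its Gaussian growth function and concentric-ring kernel. Our contributions are: (1) a proof that any flow on a closed manifold, coupled to any law of translation and rotation, is carried out by an exponentially attracting family of localized patterns, up to a change of time scale and an arbitrarily small $C^1$ error, (2) the existence of stable solitons, rotators, periodic solitons and chaotic solitons, and (3) a proof that the Kaplan--Yorke dimensions of chaotic solitons are dense in $[5,\infty)$, the whole range allowed by four zero Lyapunov exponents. The proof builds patterns from thin rings whose resistance to motion can have either sign, and uses the kernel to assemble them into mechanical linkages. It involves no simulation.
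\end{abstract}

\section{Background}

\subsection{Continuous Cellular Automata}

Lenia \citep{Chan} is a continuous cellular automaton (CCA) known for its mobile, localized patterns. Asymptotic Lenia \citep{Kawaguchi} is a variant given by a nonlocal differential equation. \citet{YKN} sorted its patterns into solitons, rotators, periodic solitons and chaotic solitons. They proved that the discretized equation has a global attractor, related its zero Lyapunov exponents to symmetry, and measured a Kaplan--Yorke dimension of about $8.46$ for one chaotic soliton. As they note, their assumptions permit chaos without guaranteeing it.

Other work leaves the existence question open. \citet{KYI} solved the traveling-wave equation numerically, and \citet{Hudcova} mapped the solitons of Lenia by simulation. \citet{KH} certified a horseshoe for a discrete-time Lenia-type map, but it consists of spatially constant states. For a related nonlocal equation, \citet{SB} proved that the attractor has finite dimension, which limits complexity from above.

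We determine how complex a stable, localized pattern can be. Our approach belongs to the method of realization of vector fields, developed for parabolic equations by \citet{Polacik}, \citet{DP} and \citet{Vakulenko}. It also draws on the weak interaction of localized states \citep{ZM}, from which \citet{TZ} obtained chaos in Ginzburg--Landau equations. In our setting the nonlinearity is fixed, the medium is homogeneous and isotropic, and the only free function is a nonnegative radial kernel.

\subsection{Asymptotic Lenia}

We study
\begin{equation}\label{lenia}
\partial_tA=T(K*A)-A,\qquad T(u)=\exp\bigl(-(u-\mu)^2/2\sigma^2\bigr),
\end{equation}
for bounded continuous fields $A\in C_b(\R^2)$. We work on the plane because rotators require rotational symmetry. The kernel has integral one and consists of $n_\beta$ equally spaced rings with weights $\beta_i\ge0$. On the annulus $i\le n_\beta|x|/R<i+1$, for $0\le i<n_\beta$,
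\begin{equation}\label{rings}
K(x)\propto\beta_i\,K_C(n_\beta|x|/R-i),\qquad K_C(r)=(4r(1-r))^4 .
\end{equation}
A \textit{rule} is a choice of $\mu,\sigma,R$ and finitely many weights.

Equation \eqref{lenia} commutes with $G=SE(2)$. A pattern therefore has a position $\xi$, a heading $\theta$ and an internal state $q$. If $q$ ranges over a manifold $M$, the general equivariant law of motion on $G\times M$ is the skew product \citep{FSSW}
\begin{equation}\label{target}
\dot q=f(q),\qquad\dot\theta=\omega(q),\qquad\dot\xi=Q_\theta\,v(q),
\end{equation}
where $Q_\theta$ is rotation by $\theta$.

\subsection{Dynamical Systems}

We call the quotient of a phase space by $G$ its \textit{shape space}. An invariant manifold has \textit{normal rate} $\Lambda$ if the linearized flow, taken modulo tangent vectors, is $O(e^{-\Lambda t})$. We use the following notions and standard results.

\textit{Persistence} \citep{Fen71,HPS}: Suppose a closed invariant $C^2$ manifold has a normal rate more than twice its tangential growth rates in both time directions. Then every $C^2$ vector field that is sufficiently $C^1$-close has a unique nearby invariant manifold. It is $C^2$, is $C^1$-close, and has nearby rates.

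\textit{Slow Manifolds} \citep{Fen79}: Consider a smooth system $\dot x=a(x,z,\eps)$, $\eps\dot z=b(x,z,\eps)$. Suppose $b(x,z_0(x),0)=0$ and $\partial_zb$ has its spectrum in the open left half-plane there. Over any compact set of $x$, the graph of $z_0$ continues to a locally invariant graph with normal rate of order $1/\eps$. It is $C^r$ jointly in $(x,\eps)$, for any prescribed $r$.

\textit{Invariant Graphs} \citep[Ch.~9]{Henry}: Consider $\dot x=g(x,z)$, $\dot z=H(x,z)$, with $x$ in an open subset of $\R^n$ and $z$ in a ball about $0$ in a Banach space. Suppose $g$ vanishes for $x$ within distance one of the boundary, $g$ and $H$ are bounded in $C^3$, and $\|\exp(t\,\partial_zH(x,0))\|\le Ce^{-at}$. If $g(\cdot,0)$ and $H(\cdot,0)$ are small enough in $C^1$, there is a unique small invariant graph $z=Z(x)$. It is $C^2$, attracts at rate $a/2$, and satisfies
\begin{equation}\label{graph}
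\|Z\|_{C^1}\le C'\|H(\cdot,0)\|_{C^1}.
\end{equation}
The required smallness and $C'$ depend only on the stated bounds and the radius of the ball. This is the graph transform for a time-$t_0$ map with $Ce^{-at_0/2}<1/2$, and \eqref{graph} follows from the invariance equation and its derivative.

\textit{Emulation}: A class of systems \textit{emulates} an equivariant vector field $Y$ if the following holds over every relatively compact open set of shapes. Some sequence of systems in the class has $G$-invariant, locally invariant $C^2$ graphs over this set. After constant rescalings of time, the induced fields tend to $Y$ in $C^1$ and the normal rates tend to infinity.

\textit{Realization}: Fix $\delta,\Lambda>0$, with $\Lambda$ large compared with the tangential rates of \eqref{target}. A system \textit{realizes} \eqref{target} if, after rescaling time, it has an invariant copy of $G\times M$ with normal rate greater than $\Lambda$ and with induced field at $C^1$ distance less than $\delta$ from \eqref{target}. If $Y$ realizes \eqref{target}, then so does some member of any class that emulates $Y$. To see this, apply persistence to the induced fields on shape space. The normal linearization is block triangular, with one block inside the graph and one transverse to it, and both have rate greater than $\Lambda$.

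\textit{Kaplan--Yorke Dimension}: For Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$, let $j$ be the last index with $\lambda_1+\dots+\lambda_j\ge0$. Then $D_{KY}=j+(\lambda_1+\dots+\lambda_j)/|\lambda_{j+1}|$. It is unchanged by rescaling time.

\section{Mathematical Results}

\begin{theorem}[Universality]\label{main}
Let $M$ be a closed manifold, possibly a point, let $f,\omega,v$ be smooth, and let $\delta,\Lambda>0$. There are a rule with $\sigma<\delta\mu$, a number $\kappa>0$, and patterns $A_q\in C_b(\R^2)$, $q\in M$, with the following properties.
\begin{enumerate}
\item[(a)] Each $A_q$ tends at spatial infinity to the same constant equilibrium $A_\infty<\delta$.
\item[(b)] The map $(g,q)\mapsto g\cdot A_q$ is a $C^1$ embedding of $G\times M$ onto an invariant manifold $\mathcal M$ of \eqref{lenia}. In the time $\kappa t$, the flow on $\mathcal M$ has the form \eqref{target}, with $C^2$ coefficients within $\delta$ of $(f,\omega,v)$ in $C^1$.
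\item[(c)] In the supremum norm, $\mathcal M$ has normal rate $\Lambda\kappa$ and attracts a uniform neighborhood exponentially.
\end{enumerate}
\end{theorem}

\begin{theorem}[The four classes]\label{classes}
For each of the following, some rule has such a localized solution or invariant set, exponentially attracting modulo $G$:
\begin{enumerate}
\item[(a)] a soliton, which translates rigidly at nonzero speed;
\item[(b)] a rotator, which is not radial and rotates rigidly at nonzero angular speed;
\item[(c)] a periodic soliton, whose shape varies and which satisfies $A(x,t+t_0)=A(x-a,t)$ with $a\ne0$;
\item[(d)] a chaotic soliton, whose shapes form a hyperbolic attractor of positive entropy.
\end{enumerate}
In (d), given $D\ge5$ and $\delta>0$, the rule can be chosen so that every ergodic measure on the attractor has exactly four zero exponents and $|D_{KY}-D|<\delta$. The Hausdorff dimension of the attractor can also be made arbitrarily large.
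\end{theorem}

The proof passes through a finite-dimensional model. A \textit{network} is a system of $N$ distinct points in the plane obeying
\begin{equation}\label{network}
h_i\,\dot X_i=\nabla_{X_i}h_i,\qquad h_i=\sum_{l\ne i}j(|X_i-X_l|),
\end{equation}
for one smooth real function $j$. We consider it on a $G$-invariant open set on which every $h_i\neq0$, and which contains no two relabelings of the same configuration. We call $h_i$ the \textit{drag} of particle $i$. Equation \eqref{network} is the gradient flow of $\mathcal E=\sum_{i<l}j(|X_i-X_l|)$ for the metric $\sum h_i|dX_i|^2$, which may be indefinite.

Sections~\ref{s:grad}--\ref{s:link} show that some network realizes \eqref{target}. Sections~\ref{s:ring}--\ref{s:back} show that Asymptotic Lenia emulates every network.

\subsection{Skew Products as Indefinite Gradient Flows}\label{s:grad}

We first realize \eqref{target} by a gradient flow. Indefinite gradient flows are familiar from circuit theory \citep{BM}. The plan of choosing a metric adapted to a flow and then embedding it isometrically follows \citet{Tao}.

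The pair $(f,\omega)$ is a section of a bundle of rank $\dim M+1$ over $M$. After an arbitrarily small perturbation it has no zeros. Choose a rotation-invariant Riemannian metric $g_0$ on $M\times S^1$ in which it has length one, and let $\alpha$ be the dual one-form. Put $\phi=Q_{-\theta}\,d\xi$. On $\mathcal N=G\times M\times[-1,1]$, with last coordinate $s$, define
\begin{equation}\label{metric}
g_{\mathcal N}=|\phi-v\alpha|^2+(g_0-\alpha^2)+2\,\alpha\,ds+2\Lambda s\,\alpha^2 .
\end{equation}
This invariant form is nondegenerate. Its $(\alpha,ds)$ block has determinant $-1$, and the first two terms are positive definite in the complementary directions.

Let $Y$ be the field \eqref{target} with $\dot s=-2\Lambda s$ appended. It lies in the kernel of the first two terms, and $\alpha(Y)=1$. Hence
\[
g_{\mathcal N}(Y,\cdot)=ds-2\Lambda s\,\alpha+2\Lambda s\,\alpha=ds .
\]
So $Y$ is the gradient of $s$, and it realizes \eqref{target} on $\{s=0\}$. Note that $g_{\mathcal N}-|\phi|^2$ has no terms quadratic in $\phi$.

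\subsection{Prescribing the Metric with Variable Drag}\label{s:mach}

In this section, we reproduce \eqref{metric} with planar particles. As in swimming at low Reynolds number \citep{SW}, propulsion comes from drag that depends on shape.

A \textit{slider} consists of four particles $\mathsf A,\mathsf B,\mathsf C,\mathsf P$ joined by rigid bars $\mathsf{AB},\mathsf{BC},\mathsf{CA},\mathsf{AP}$. Its one internal coordinate is the angle $p$ by which $\mathsf P$ has turned about $\mathsf A$ from a reference position. For constants $b,B>0$, its drags are
\begin{equation}\label{slider}
h_{\mathsf A}=h_{\mathsf P}=b,\qquad h_{\mathsf B}=b+Bp,\qquad h_{\mathsf C}=b-Bp,\qquad|Bp|<b .
\end{equation}
A \textit{machine} consists of one or more sliders and some free particles with constant nonzero drags. Its metric $\sum h_i|dX_i|^2$ is definite on each factor, hence nondegenerate. It moves by the gradient of an arbitrary smooth invariant function $E$.

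We restrict machines to a small neighborhood of a reference shape with distinct distances and no collinear triples. We choose it so that no triple becomes collinear and different distances have disjoint ranges. We also require an open cone of directions $e$, in a frame attached to one bar, for which the projections $e\cdot X_i$ have disjoint ranges. These conditions do not involve the drags or $E$.

\textit{Machines emulate $Y$.} Embed $M\times[-1,1]$ in a small ball about $0$ in $\R^n$, with coordinate $u$. In the frame $(\xi,\theta)$, place a particle of drag one at the origin. It contributes $|\phi|^2$ to the metric. Next take sliders indexed by $k$. Keep $\mathsf C_k$ fixed in the frame, and rotate the slider about it by an angle $\lambda_k(u)$, where $\lambda_k$ is linear. The form
\[
F_k=|d\mathsf B_k|^2-|d\mathsf C_k|^2
\]
has no terms quadratic in $\phi$. If the reference positions are $\mathsf C_k=0$ and $\mathsf B_k=r_k$, then at $u=0$
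\[
F_k=2(\phi\cdot r_k^\perp)(d\theta+d\lambda_k)+|r_k|^2(d\theta+d\lambda_k)^2 .
\]
Use all combinations of $r_k\in\{(\pm1,0),(0,\pm1)\}$ and $\lambda_k\in\{0,\ u_i,\ u_i+u_l:i\le l\}$. Sums and differences over $\pm r_k$ show that the $F_k$ span all quadratic forms in $(\phi,d\theta,du)$ with no terms quadratic in $\phi$. Spanning is an open condition. It survives moving the reference shape into general position, and it holds throughout the ball if the ball is small. Taking coefficients of least norm gives smooth functions $s_k$ with
\[
g_{\mathcal N}=|\phi|^2+\sum_ks_k(u)F_k .
\]

Choose $b>\max|s_k|$ and set $p_k=s_k(u)/B$. By \eqref{slider}, slider $k$ contributes $s_kF_k$, the metric of four rigidly moving particles of drag $b$, and an error $O(1/B)$ in every $C^r$ norm.

We cancel the second contribution. The metric of a rigid body with drags $h_i$ at positions $a_i$ is a linear function of $\sum h_i(1,a_i,|a_i|^2)\in\R^4$. So four free particles in general position, moved rigidly with the slider's triangle and given suitable nonzero drags, cancel it exactly.

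For large $B$ we have embedded $\mathcal N$ equivariantly in a machine, with induced metric $g_{\mathcal N}+O(1/B)$. The map is an embedding because the origin and $\mathsf C_1$ determine the frame, and the angles $\lambda_k$ determine $u$. The induced metric is nondegenerate, so there are tubular coordinates $(x,\mathbf n)$ with $x\in\mathcal N$ and $\mathbf n$ orthogonal to $\mathcal N$ for the machine's metric $g$. Put
\[
E=s-\frac{g_x(\mathbf n,\mathbf n)}{2\eps}.
\]
With $\mathbf n=\eps z$, the gradient flow is $\dot x=\nabla s+O(\eps)$, $\eps\dot z=-z+O(\eps)$. Its slow manifolds give the emulation, with $B$ large and then $\eps$ small.

\subsection{Prescribing the Potential with Linkages}\label{s:link}

We now show that networks emulate every machine. A network has only pair potentials, so we compute $E$ with auxiliary particles. The idea of computing with linkages goes back to \citet{Kempe}. The polynomial decomposition below is standard for ridge functions \citep{Pinkus}.

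\textit{Computing a linear form.} Let $X_1X_2$ be the bar that defines the frame, and let $y=(y_3,\dots,y_n)$ be the positions of the other machine particles in that frame. Shrink the cone so that it excludes the direction of the bar. Choose distinct unit vectors $e_0,\dots,e_{m+1}$ in the cone, where $m=2n-4$. Choose indices $i(1),\dots,i(m)$ that list each of $3,\dots,n$ twice. The forms $e_k\cdot y_{i(k)}$ are then a basis of the linear forms in $y$.

Pick $a_k$ on the ray through $e_k$. For large $L$, add particles $Y_k=La_k+z_k$. Fix $Y_0$ and $Y_{m+1}$ at $z=0$ by bars to $X_1$ and $X_2$. For $1\le k\le m$, join $Y_k$ to $X_{i(k)}$ and to $Y_{k-1}$ by bars of lengths $L|a_k|$ and $L|a_k-a_{k-1}|$. Let $d_k$ be the unit vector along $a_k-a_{k-1}$. The bar equations become
\[
e_k\cdot z_k=e_k\cdot y_{i(k)}+O(1/L),\qquad d_k\cdot z_k=d_k\cdot z_{k-1}+O(1/L),
\]
with errors measured in any $C^r$ norm. Since $e_k$ and $d_k$ are independent, they determine $z_k$ smoothly. Write $d_{k+1}=s_ke_k+t_kd_k$, where $t_k\ne0$. Induction gives
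\[
L|a_{m+1}-a_m|-|Y_{m+1}-Y_m|=\lambda(y)+O(1/L),\qquad
\lambda(y)=\sum_{k=1}^m s_k\Bigl(\prod_{l>k}t_l\Bigr)e_k\cdot y_{i(k)} .
\]

Assume $s_1\ne0$, as holds generically. For $k\ge2$, the ratio of the $k$th coefficient to the first is $(s_k/t_k)/(s_1t_2\cdots t_{k-1})$. It depends only on $a_0,\dots,a_{k+1}$. Its derivative in $|a_{k+1}|$ is nonzero, because sliding $a_{k+1}$ along its ray turns $d_{k+1}$. The Jacobian of these ratios is thus triangular and invertible. So the multiples of attainable forms $\lambda$ contain an open set.

\textit{Computing $E$.} The $r$th powers of an open set of linear forms span the homogeneous polynomials of degree $r$. Approximating $E$ by a polynomial in $C^2$, we may therefore assume $E=\sum_c\psi_c(\lambda_c(y))$, a finite sum with attainable $\lambda_c$. Build one chain for each $c$. Spanning is open, so we may take all mutual distances among the points $a_k$ of all chains and the origin to be distinct. Fix $L$ large.

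On the last pair of chain $c$, put the pair potential $\eps_2\psi_c$, evaluated at the output above. In each slider, $|\mathsf{PB}|$ and $|\mathsf{PC}|$ are functions of $p$ with nonzero derivative. Put potentials on these two pairs that equal $Bp$ and $-Bp$. They produce the variable drags in \eqref{slider}, and they cancel in both $h_{\mathsf P}$ and $\mathcal E$.

Also put a constant potential on each bar. The graph of bars is connected and contains a triangle, so its unsigned incidence matrix is surjective. These constants can therefore set the constant parts of all drags freely. Give the machine particles their required drags and the auxiliary particles the drag $\eps_1>0$. Take $\eps_2\ll\eps_1\ll1$. On the set where the bars have their prescribed lengths, the metric is close to that of the machine. There $\mathcal E/\eps_2$ is $C^2$-close to $E$, up to a constant.

\textit{Replacing bars by springs.} Let $c_e$ be the deviation of bar $e$ from its length, and add $-c_e^2/2\eps$ to its potential. In the variables $z_e=c_e/\eps$ the drags change by $O(\eps)$, and \eqref{network} gives
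\[
\eps\dot z=(\text{a term independent of }z)-\Gamma z+O(\eps),\qquad
z^\top\Gamma z=\sum_i\frac1{h_i}\Bigl|\sum_ez_e\nabla_{X_i}c_e\Bigr|^2 .
\]
Split $z$ into auxiliary components $z'$ and slider components $z''$. Each auxiliary particle is attached to earlier particles by two nonparallel bars, so the auxiliary particles contribute at least $c|z'|^2/\eps_1$. The slider particles have positive drags and independent bars, and contribute at least $c|z''|^2-C|z'|^2$. The free particles contribute at least $-C|z'|^2$. Here $c,C>0$ do not depend on $\eps_1$.

Thus $\Gamma$ is positive definite for small $\eps_1$, and there is an attracting slow manifold as $\eps\to0$. The bar forces vanish on vectors tangent to the constraint set. The limiting flow is therefore the gradient flow of $\mathcal E$ on that set.

\textit{Using a single function $j$.} It remains to check that different pairs have disjoint ranges of distances. Within the machine this was assumed. Other distances differ at order $L$, except those from one auxiliary particle to different machine particles. Up to $O(1/L)$, these differ from a bar length by $e_k\cdot(y_{i(k)}-y_i)$, which is bounded away from zero for $i\ne i(k)$. The same holds for the two bars of each fixed particle. So every pair carrying a potential has a range disjoint from those of all other pairs, and we set $j=0$ on the remaining ranges. The distances also determine the labels.

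We conclude that networks emulate machines. Hence some network realizes \eqref{target}.

\subsection{Existence of Stable Rings with Either Sign of Drag}\label{s:ring}

We next construct the patterns that will serve as particles. Let $\mathcal K\ge0$ be an unnormalized kernel, let $w_*>0$ be a threshold, and let $\varphi_\zeta$ be the centered Gaussian density of variance $\zeta^2$. Set
\begin{equation}\label{scaling}
K=\frac{\mathcal K}{\|\mathcal K\|_1},\qquad\mu=\frac{\sqrt{2\pi}\,w_*\zeta}{\|\mathcal K\|_1},\qquad\sigma=\frac{\zeta\mu}{w_*},\qquad w=\frac{w_*}{\mu}K*A .
\end{equation}
Then \eqref{lenia} implies
\begin{equation}\label{weq}
\partial_tw=\mathcal K*\varphi_\zeta(w-w_*)-w .
\end{equation}
As $\zeta\to0$, the term $\varphi_\zeta(w-w_*)$ becomes the measure $\nu(w)$ equal to arc length on $\{w=w_*\}$ divided by $|\nabla w|$. We study this limit first and restore $\zeta>0$ in Section~\ref{s:emul}. Reduction to a threshold set and the use of polynomial kernels both come from neural field theory \citep{Amari,VF}.

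Let
\[
k(s)=256s-141s^2+28s^3-2s^4,\qquad K_0(x)=k(|x|^2)\,\chi_0(|x|^2),
\]
where $0\le\chi_0\le1$ is smooth, equals one for $s\le4.01$, and vanishes for $s\ge4.02$. The cubic $k(s)/s$ is decreasing and equals $1$ at $s=5$, so $k\ge0$ on $[0,5]$. Its maximum there is attained in $[1.4,1.5]$ and is less than $152$.

Let $\bar K_n(r,r')$ be the average of $K_0(y-y')\cos n\vartheta$, where $|y|=r$, $|y'|=r'$ and $\vartheta$ is the angle between $y$ and $y'$. When $(r+r')^2\le4.01$, it is computed from the binomial identity
\begin{equation}\label{binom}
\operatorname{avg}\bigl(|y-y'|^{2l}\cos n\vartheta\bigr)=(-1)^n\sum_i\binom li\binom l{i+n}r^{2i+n}(r')^{2l-2i-n}.
\end{equation}
Write $a_n,b_n,c_n$ for $\bar K_n,\partial_r\bar K_n,\partial_r\partial_{r'}\bar K_n$ at $r=r'=\rho$, and put $\tau=\rho^2$.

\textit{Stationary rings.} A uniform measure of mass $m$ on the circle of radius $\rho$ generates the field $U=m\bar K_0(\cdot,\rho)$. Its slope at the circle is $-p$, where $p=-mb_0$. The measure reproduces itself if $m=2\pi\rho/p$ and the threshold equals $U(\rho)$. Since $b_0=\rho\,a_0'(\tau)$, the mass and the required threshold are
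\[
m(\tau)=\sqrt{-2\pi/a_0'(\tau)},\qquad\Theta(\tau)=m\,a_0,\qquad a_0=512\tau-846\tau^2+560\tau^3-140\tau^4 .
\]
At $\tau=1$ we have $(a_0,a_0',a_0'')=(86,-60,-12)$. Hence $\Theta'(1)/\Theta(1)=-\frac{60}{86}-\frac1{10}<0$.

We must check that $U$ meets the threshold nowhere else. Take $\rho=1$ and write $x=r^2$.
\begin{itemize}
\item For $x\le3/2$ all squared distances are below $5$, so $\bar K_0(r,1)\le141-88x+39x^2-4x^3-2x^4$. Equality holds up to slightly beyond $r=1$. The polynomial has negative derivative on $[0,3/2]$ and equals $86$ at $x=1$.
\item For $3/2\le x\le5/2$ the squared distances are below $20/3$. There $K_0$ is bounded by
\[
k(s)+\tfrac12(s-2)^4=8+\tfrac32s\,(160-86s+16s^2-s^3),
\]
which is positive because the cubic decreases to $40/27$. Its average is $141.5-84x+33x^2-1.5x^4$. On this interval the average has local maxima only at $x=3/2$ and $x=2$, and both are below $83$.
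\item For $x\ge5/2$, less than $5/9$ of the circle lies within range of the kernel. So $\bar K_0(r,1)<\frac59\cdot152<85$.
\end{itemize}
The threshold set is thus exactly one regular circle. This persists for $\tau$ near $1$, and it remains a single regular curve under small $C^1$ changes of the field.

\textit{Linearization.} A perturbation $\psi$ of the field moves the curve outward by $\psi/p$. Differentiating $\langle\nu,\Psi\rangle=\int\Psi\,r\,|\partial_rw|^{-1}d\vartheta$ gives
\begin{equation}\label{second}
\langle D\nu\,\psi,\Psi\rangle=\frac{\rho}{p^2}\int_0^{2\pi}\Bigl[\partial_r(\psi\Psi)+\Bigl(\frac2\rho+\frac{\Delta U}{p}\Bigr)\psi\Psi\Bigr]_{r=\rho}d\vartheta ,
\end{equation}
which is symmetric in $\psi$ and $\Psi$. In angular mode $n$, the map $\psi\mapsto K_0*D\nu\,\psi$ acts on $(\psi,\partial_r\psi)|_{r=\rho}$ by
\[
\mathsf M_n=\frac{2\pi\rho}{p^2}\begin{pmatrix}a_n&b_n\\b_n&c_n\end{pmatrix}\begin{pmatrix}2/\rho+\Delta U(\rho)/p&1\\1&0\end{pmatrix}.
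\]
The growth rates are the eigenvalues of $\mathsf M_n$ minus one. From \eqref{binom},
\begin{equation}\label{signs}
\Delta U(\rho)=32m(1-\tau)(32-109\tau+80\tau^2),\qquad a_1=4\tau(\tau-1)(64-77\tau+28\tau^2).
\end{equation}
At $\tau=1$ the prefactor is $1/60$, $\mathsf M_n=0$ for $n\ge5$, and the other modes are as follows.
\begin{center}
\begin{tabular}{crrrrr}
\toprule
$n$&$a_n$&$b_n$&$c_n$&$60\operatorname{tr}\mathsf M_n$&$3600\det\mathsf M_n$\\
\midrule
0&$86$&$-60$&$-144$&$52$&$15984$\\
1&$0$&$60$&$-120$&$120$&$3600$\\
2&$-29$&$-2$&$-20$&$-62$&$-576$\\
3&$-12$&$-20$&$-12$&$-64$&$256$\\
4&$-2$&$-8$&$-32$&$-20$&$0$\\
\bottomrule
\end{tabular}
\end{center}
Both eigenvalues have real part below one exactly when $\operatorname{tr}<2$ and $1-\operatorname{tr}+\det>0$. This holds for all $n\neq1$, and it persists for $\tau$ near $1$.

Translation invariance gives $\mathsf M_1$ the eigenvector $(U',U'')$ with eigenvalue one. The first row of this relation reads $(2\pi\rho/p^2)(a_1/\rho+b_1)=1$. Substituting into the trace shows that the other eigenvalue is
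\[
1+2\pi\rho\,a_1\,\Delta U(\rho)/p^3 .
\]
By \eqref{signs}, this is less than one on \emph{both} sides of $\tau=1$. Finally, define
\begin{equation}\label{gamma}
\gamma=\langle\partial_1\nu,\partial_1U\rangle=-\tfrac12m\,\Delta U(\rho)=48m^2(\tau-1)+O((\tau-1)^2).
\end{equation}
This will be the drag of the ring. We conclude that for $\tau\ne1$ near $1$ the ring is linearly stable modulo translations, while $\gamma$ has the sign of $\tau-1$.

\subsection{Emulation of Networks}\label{s:emul}

In this section, we show that \eqref{weq}, with kernels of the form \eqref{rings}, emulates any network. Fix a compact set of shapes containing the desired ones in its interior. Choose a constant $C_0$ and a smooth radial $J\ge0$, compactly supported away from $0$, that equals $C_0+j$ at all distances that occur. Let
\[
\mathcal K(x)=K_0(x)+\eta J(\eps x),\qquad w_*=\Theta(1)+\eta\,m(1)\,C_0(N-1).
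\]
We place rings at $x_i=X_i/\eps$. We first fix $\eta$ small and then let $\eps\to0$.

To leading order, ring $i$ feels the constant field $H_i=\eta\sum_{l\ne i}m(\tau_l)J(X_i-X_l)$. The equations $\Theta(\tau_i)+H_i=w_*$ have a smooth solution
\begin{equation}\label{radii}
\tau_i(X)=1+\eta\,m(1)\,h_i(X)/|\Theta'(1)|+O(\eta^2).
\end{equation}
In particular $\tau_i\ne1$. Constant fields couple the rings only in mode $0$, with strength $O(\eta)$, so that mode stays stable. Let $\mathsf M(X)$ be the resulting finite-rank operator on the values and radial derivatives along the $N$ circles. It has a semisimple eigenvalue $1$ of multiplicity $2N$. Its other eigenvalues have real parts below one, uniformly in $X$.

\textit{A polynomial model.} On a disc about $x_i$ of radius slightly above one, we model the field by $P_i(\cdot-x_i)$, where $P_i$ is a polynomial of degree at most eight. Let $J_{il}(y)$ be the second-order Taylor polynomial in $\eps$ of $J(X_i-X_l+\eps y)$. Computing $\nu(P_i)$ inside the disc, consider
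\begin{equation}\label{poly}
\dot P_i=\dot x_i\cdot\nabla P_i+k(|\cdot|^2)*\nu(P_i)+\eta\sum_{l\ne i}J_{il}*\nu(P_l)-P_i,\qquad\dot X_i=\eps\dot x_i .
\end{equation}
We determine $\dot x_i$ by requiring $\nabla P_i(0)=0$. This is possible because $U$ has a nondegenerate maximum at $0$, and it removes the translation modes.

System \eqref{poly} is finite-dimensional and smooth in $\eps$. At $\eps=0$ it has the exponentially stable equilibria $P_i=U_i+H_i$. So it has a slow manifold $P(X,\eps)$, as smooth as we wish, on which $\dot x=V(x)=\eps V_1(X)+\eps^2V_2(X,\eps)$ and $\dot P=O(\eps^2)$.

To find $V_1$, pair the order-$\eps$ part of \eqref{poly} with $\nabla\nu_i$. Constants pair to zero. So does the range of $K_0*D\nu-I$, by the symmetry of \eqref{second} and the identities $K_0*\nabla\nu=\nabla U$ and $D\nu\,\nabla U=\nabla\nu$. What remains is
\[
\gamma_i\,V_{1,i}=\eta\,m_i\sum_{l\ne i}m_l\,\nabla J(X_i-X_l).
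\]
By \eqref{gamma} and \eqref{radii}, there is a constant $c>0$ such that, in $C^1$,
\begin{equation}\label{V1}
V_{1,i}=c\,\nabla_{X_i}h_i/h_i+O(\eta).
\end{equation}
This is the network equation. We now show that it governs true solutions.

\textit{An approximate manifold.} Let $\mathcal X$ be the uniformly local Sobolev space with norm $\sup_y\|w\|_{H^8(B(y,1))}$. It is a Banach algebra contained in $C_b^6$, and $G$ acts on it isometrically. Let $F(w)=\mathcal K*\nu(w)-w$. Near the fields considered here, the threshold curves are polar graphs. The implicit function theorem then shows that $F$ has four bounded derivatives. The bounds are uniform in $\eps$, because the derivatives of $\mathcal K$ are uniformly bounded.

Write $\tilde P_i=P_i(\cdot-x_i)$ and $\mathcal D=V\cdot\nabla_x$. Define
\[
S(x)=\sum_l\mathcal K*\nu(\tilde P_l),\qquad W(x)=(1-\mathcal D+\mathcal D^2)S(x).
\]
Each application of $\mathcal D$ gains a factor $\eps$. On disc $i$, equation \eqref{poly} gives $S=(1+\mathcal D)\tilde P_i+O(\eps^3)$, so $W=\tilde P_i+O(\eps^3)$ there. Outside the discs, $W$ lies below the threshold by a fixed margin. Hence $\mathcal K*\nu(W)=S+O(\eps^3)$. Also $(1+\mathcal D)W=S+\mathcal D^3S$. These estimates can be differentiated in $x$, so
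\begin{equation}\label{residual}
\|F(W)-\mathcal DW\|_{C^1}=O(\eps^3).
\end{equation}

\textit{Uniform stability.} Applied to $\partial_xW$, the map $z\mapsto(\nabla z(x_i))_i$ gives the invertible matrix $-\operatorname{diag}(D^2U_i(0))+O(\eps)$. It therefore yields a bounded equivariant left inverse $\ell(x)$ of $\partial_xW$. Let $\Pi=(\partial_xW)\ell$.

By \eqref{second}, $DF(W)=\mathsf E\mathsf R-I+O(\eps)$. Here $\mathsf R$ takes values and radial derivatives on the circles, $\mathsf E$ is uniformly bounded, and $\mathsf R\mathsf E=\mathsf M(X)+O(\eps)$. The operators $\mathsf{ER}$ and $\mathsf{RE}$ have the same nonzero eigenvalues and multiplicities, and
\[
(\lambda-\mathsf E\mathsf R)^{-1}=\lambda^{-1}\bigl(I+\mathsf E(\lambda-\mathsf R\mathsf E)^{-1}\mathsf R\bigr).
\]
Contour integration shows that $DF(W)$ has a spectral projection $\Pi_0$ of rank $2N$ for its spectrum near zero. On $\ker\Pi_0$ its semigroup decays exponentially, uniformly in $x$ and $\eps$.

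Differentiating \eqref{residual} gives $DF(W)\,\partial_xW=O(\eps)$. So the ranges of $\Pi$ and $\Pi_0$ are $O(\eps)$-close. Up to $O(\eps)$, the operator $DF(W)-\Pi$ is then block triangular, with diagonal blocks $-I$ and $DF(W)|_{\ker\Pi_0}$. Therefore
\begin{equation}\label{decay}
\|e^{t(DF(W)-\Pi)}\|\le Ce^{-at},
\end{equation}
with $C,a>0$ independent of $x$ and $\eps$.

\textit{Restoring the standard rule.} Fix $\eps$. Split $\varphi_\zeta$ by a fixed smooth cutoff into a core near zero and a tail. The tail tends to zero with all its derivatives as $\zeta\to0$. By the coarea formula, the core contributes an average of $\mathcal K*\nu(w-s)$ over constants $s$ that concentrate at zero. So the right side of \eqref{weq} tends to $F$ in $C^3$ on a uniform neighborhood of the range of $W$.

Now fix $\zeta$ as well, and take $R$ beyond the support of $\mathcal K$. Let $\mathcal K_n$ have the form \eqref{rings}, with $n$ rings and $\beta_i=\mathcal K(iR/n)/\int_0^1K_C$. These kernels have uniformly bounded values and supports, and they converge weakly to $\mathcal K$. So their Fourier transforms converge locally uniformly. They are also radial, so the decay of the Bessel function $J_0$ bounds their transforms by $C|\xi|^{-1/2}$, uniformly in $n$. The transforms therefore converge uniformly.

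It follows that convolution with $\mathcal K_n-\mathcal K$ tends to zero in operator norm on $L^2$. Since the supports are bounded, the same holds on $\mathcal X$. The map $w\mapsto\varphi_\zeta(w-w_*)$ is smooth on $\mathcal X$, with derivatives bounded on bounded sets. For small $\zeta$ and then large $n$, the right side $\tilde F$ of \eqref{weq} with kernel $\mathcal K_n$ thus satisfies $\|\tilde F-F\|_{C^3}\le\eps^3$ on our neighborhood.

\textit{The exact manifold.} Let $\chi$ be an invariant cutoff equal to one on the desired shapes. Consider
\[
\dot x=\chi(\eps x)(V+\ell z),\qquad\dot z=\tilde F(W+z)-\partial_xW\,(V+\ell z),\qquad z\in\mathcal X .
\]
Where $\chi=1$, the sum $w=W(x)+z$ solves $\partial_tw=\tilde F(w)$, and every nearby solution arises this way. By \eqref{residual} and \eqref{decay}, the invariant graph theorem applies uniformly in $\eps$. It gives a graph $Z$ with $\|Z\|_{C^1}=O(\eps^3)$, which is equivariant by uniqueness. The map $W+Z$ is an embedding, since $\ell$ inverts it locally and the positions of the rings determine their labels.

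In the variables $X=\eps x$ and $\eps^2t$, the induced field is
\[
V_1(X)+\eps V_2(X,\eps)+\eps^{-1}(\ell Z)(X/\eps)=V_1(X)+O(\eps)\quad\text{in }C^1,
\]
and the normal rate is $a/2\eps^2$. Together with \eqref{V1}, this proves the emulation.

\subsection{Localization and Stability}\label{s:back}

We can now finish the proof of Theorem~\ref{main}. The preceding sections give an invariant copy of $G\times M$ for \eqref{weq} that realizes \eqref{target}, with $\kappa=c\eps^2$. Define the rule by \eqref{scaling}. Taking $\zeta$ small makes both $\mu$ and $\sigma/\mu$ small. Rescaling space by $\eps$ changes only $R$ and restores the length unit of \eqref{target}.

For each complete orbit $w(t)$ on the manifold, put
\begin{equation}\label{lift}
A(t)=\int_{-\infty}^te^{s-t}\,T(\mu w(s)/w_*)\,ds .
\end{equation}
Variation of constants in \eqref{weq} gives $K*A=\mu w/w_*$, so $A$ solves \eqref{lenia}. Tangential growth rates are $O(\kappa)$, hence less than one, so \eqref{lift} depends $C^1$ on the orbit. It defines an embedding because $w$ is a bounded linear function of $A$. This proves (b).

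For small $\zeta$, the function $T$ maps $[0,\mu/2]$ into itself with $|T'|\le1/2$. Let $A_\infty$ be its fixed point there. Far from the rings we have $K*A<\mu/2$, because $W$ has compact support and $Z$ is small. So the bounded function $e(t)=\limsup_{|x|\to\infty}|A(x,t)-A_\infty|$ satisfies $e(t)\le\frac12\int_{-\infty}^te^{s-t}e(s)\,ds$. Hence $e=0$, which proves (a).

Convolution with $K$ gains a derivative. By \eqref{lift}, the fields on $\mathcal M$ therefore have bounded derivatives of all orders. The linearized equation is $\dot\psi=-\psi+\mathcal B(t)\psi$, where $\mathcal B\psi=T'(K*A)\,K*\psi$ also gains a derivative. For data in $\mathcal X$, the function $K*\psi$ solves the linearization of \eqref{weq}. It approaches a tangent solution at the normal rate, and then so does $\psi$, by variation of constants.

For data in $C_b$, iterate variation of constants eight times. The first eight terms are $O((1+t)^7e^{-t})$. The remainder has zero initial value and a forcing term of that size in $C_b^8\subset\mathcal X$, so the previous case applies to it. As $\Lambda\kappa<1/2$ for small $\eps$, the normal rate $\Lambda\kappa$ holds in the supremum norm. Finally, each time-$t_0$ map has bounded second derivative near $\mathcal M$. For large $t_0$ it halves the distance to $\mathcal M$ in a uniform neighborhood. This proves (c).\qed

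If $(f,\omega,v)$ varies smoothly over a compact interval of parameters and $(f,\omega)$ has no zeros, all geometric choices and small constants can be made uniformly. The functions $s_k$ and $\psi_c$ then vary continuously. So do the rule and the realized vector field.

\subsection{Existence of the Four Solution Classes}

We now prove Theorem~\ref{classes}.

\textit{Solitons.} A small error in $\omega$ would bend the path, so we use an explicit symmetric network. Take three particles near $X_0=(0,1)$, $X_1=(-1,0)$ and $X_2=(1,0)$. Regard $j$ as a function of half the squared distance $d$, and set
\[
j=d-2\ \text{ near }d=1,\qquad j=2-\tfrac12(d-2)-\tfrac12(d-2)^2\ \text{ near }d=2 .
\]
The drags are $(-2,1,1)$, and all three particles have velocity $(0,-1)$. Let $d_1,d_2,d_3$ belong to the pairs $01$, $02$ and $12$. For isosceles triangles with half-base $x$ and height $y$,
\[
\dot x=\frac{x\,(1+2j'(d_3))}{j(d_1)+j(d_3)},\qquad\dot y=\frac{y}{j(d_1)}+\frac{y}{j(d_1)+j(d_3)} .
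\]
The linearization at $x=y=1$ is $\operatorname{diag}(-8,-2)$. For general triangles,
\[
\dot d_1=\frac{3d_1+d_2-d_3}{h_0}+\frac{2d_1+(d_1-d_2+d_3)j'(d_3)}{h_1},
\]
which gives the eigenvalue $-1$ in the direction $(1,-1,0)$. The shape is thus a hyperbolic sink, and Sections~\ref{s:emul}--\ref{s:back} transfer it to \eqref{lenia}. With symmetric cutoffs, the construction commutes with reflection combined with the exchange of labels $1$ and $2$. The unique nearby sink is therefore mirror symmetric. Its orbit keeps the same mirror axis, so it translates along that axis, at nonzero speed.

\textit{Rotators.} Apply Theorem~\ref{main} with $M$ a point, $\omega=1$ and $v=0$. The realized angular velocity is nonzero, so the motion is a rigid rotation about a fixed center.

\textit{Periodic solitons.} Take $M=\R/\mathbb Z$, $f=1$, $v=(1,0)$, and a constant $\omega\in[-\frac12,\frac12]$ as a parameter. The realized rotation per period is continuous in $\omega$ and has opposite signs at the endpoints. So it vanishes for some rule. The heading changes by less than one radian during a period, so the displacement is nonzero.

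\textit{Chaotic solitons.} For $0<\lambda<1/2$, consider the solenoid map $(\vartheta,z)\mapsto(2\vartheta,\lambda z+\frac12e^{i\vartheta})$ of the solid torus \citep{Smale}. Suspend its $d$-fold product with roof one. Cut off the field outside a neighborhood of the attractor, and double a larger neighborhood to obtain a closed manifold $M$. Choose any $v$ and $\omega$.

The attractor is hyperbolic. It has the uniform rate $\log2$ on a $d$-dimensional unstable bundle and the uniform rate $\log\lambda$ on a $2d$-dimensional stable bundle. The flow direction gives one zero exponent. The group directions give three more, since they grow at most linearly. Hence
\[
D_{KY}=4+d+\frac{d\log2}{|\log\lambda|}.
\]
These values fill the intervals $(4+d,\,4+2d)$, whose union is dense in $[5,\infty)$.

Apply Theorem~\ref{main} with $\Lambda>|\log\lambda|+1$. Hyperbolic attractors are structurally stable and their splittings vary continuously. The realized attractor therefore has positive entropy and exactly four zero exponents. Its other tangential exponents near or above $\log\lambda$ are close to those listed, for every ergodic measure. The normal exponents lie below all of these and do not affect $D_{KY}$. Finally, the attractor contains weak unstable manifolds of dimension $d+1$. Including the group directions, its Hausdorff dimension is at least $d+4$.\qed

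\section{Discussion}

\subsection{The Range of the Kaplan--Yorke Dimension}

\citet{YKN} proposed $D_{KY}$ as a complexity measure for CCAs. One positive exponent and four zero exponents force $D_{KY}\ge5$. Theorem~\ref{classes} shows that no interval above this value is excluded. In particular, no bound on the complexity of a single stable pattern holds across all rules.

\subsection{The Source of Complexity}

Along solutions of \eqref{network} we have $\dot{\mathcal E}=\sum h_i|\dot X_i|^2$. If all drags share a sign, then $\mathcal E$ is monotone, and recurrent motion is impossible. The essential property is that a ring can be stable while moving against the force applied to it. Table~\ref{tab} lists the role of each ingredient.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Ingredient}&\textbf{Consequence}\\
\midrule
Narrow growth function and core $K_0$&Stable rings with either sign of drag\\
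Weak, slowly varying outer kernel&The network equation \eqref{network}\\
Sliders&The prescribed metric \eqref{metric}\\
Chains of auxiliary particles&An arbitrary potential\\
\bottomrule
\end{tabular}
\caption{Ingredients of the construction.}\label{tab}
\end{table}

Our rules lie far from those usually simulated. They have many kernel rings and very small $\mu$ and $\sigma$, and their patterns move slowly and may have small basins. We do not certify the particular patterns of \citet{YKN}. The realization is also approximate, so it directly transfers only those properties that survive small $C^1$ perturbations.

\section{Conclusion}

Stable localized patterns of the standard Asymptotic Lenia equation can approximate any smooth internal dynamics on a closed manifold, together with any resulting motion through the plane. All four observed solution classes therefore exist in the continuum equation, and chaotic solitons occur with arbitrarily large dimension. It remains open whether kernels with a bounded number of rings suffice, and whether a similar construction can produce patterns that replicate.

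\end{document}
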